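# The Szegő-type central limit theorem for the Anderson model without smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pastur and Shcherbina proved a central limit theorem (CLT) for $\operatorname{Tr}\varphi(a(H)_\Lambda)$, where $H$ is the one-dimensional Anderson model and $a,\varphi$ have more than one derivative. For mildly regular single-site densities we show that the symbol $a$ may be any bounded Borel function. The test function $\varphi$ needs only a modulus of continuity $o(|\log\delta|^{-1/2})$, and this is sharp. The limiting variance vanishes only when $\varphi\circ a$ is almost everywhere constant on the spectrum. In every dimension we prove the CLT for $\operatorname{Tr}f(H_\Lambda)$ when $f$ is an absolutely continuous function plus an $L^2$ function supported in the localization region. We also extend the Pastur–Shcherbina theorem to all dimensions.

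## 1. Setting and results

Let $H=H_0+V$ on $\ell^2(\mathbb Z^d)$, where $(H_0u)(x)=-\sum_{y\sim x}u(y)$. The $V_x$ are i.i.d. with law $\mu$, whose support $S$ is compact and not a single point. The almost sure spectrum is $\Sigma=S+[-2d,2d]$. Fix a compact interval $K$ containing $\Sigma$ in its interior.

Write $\chi_\Lambda$ for the projection onto $\ell^2(\Lambda)$, and $A_\Lambda=\chi_\Lambda A\chi_\Lambda$, acting on $\ell^2(\Lambda)$. Every $H_\Lambda$ has its spectrum in $\Sigma$. Put $G_\Lambda(x,y;E)=(H_\Lambda-E)^{-1}_{xy}$. The density of states measure $N$ is defined by $\int f\,dN=\mathbb E f(H)_{00}$. Limits are taken along $\Lambda=\Lambda_M=[-M,M]^d\cap\mathbb Z^d$, $M\to\infty$. Symbols and test functions are real, lattice distances are in the sup norm, and the constants $C,c>0$ may change from line to line.

### Previous results

- Reznikova [R] proved the CLT for the eigenvalue counting function when $d=1$. Kirsch and Pastur [KP] introduced the Szegő-type problem and treated $a(E)=E$ with resolvent and logarithmic test functions.
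- Pastur and Shcherbina [PS] proved the CLT for $\operatorname{Tr}\varphi(a(H)_\Lambda)$ when $d=1$ and $\int(1+|t|^\theta)|\hat f(t)|\,dt<\infty$ for $f=a,\varphi,\varphi\circ a$ and some $\theta>1$. They proved positivity of the variance for nonconstant monotone $\varphi\circ a$ and for certain Rényi entropies.
- For $\operatorname{Tr}f(H_\Lambda)$ in any dimension, Grinshpon and White [GW] treated polynomials and classified those with zero variance. Dolai [D] extended the CLT to $C^1$ functions, with positive variance for strictly monotone $f$. Both papers also allow unbounded potentials, which we do not consider.
- Grinshpon [G] proved a CLT for the number of eigenvalues in shrinking intervals in the localized regime.

To my knowledge, no CLT was known for general measurable, or even general continuous, symbols. Nor was a necessary and sufficient condition for positive variance known beyond polynomials.

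### New results

We use two conditions.

**(R)** $\mu$ has a bounded density $\rho$, vanishing off $S$, such that $\int h_\eta\le C\eta^\kappa$ for some $\kappa>0$ and all $0<\eta\le1$. Here $h_\eta=\rho_\eta^+-\rho_\eta^-$, and $\rho^\pm_\eta(v)$ are the supremum and infimum of $\rho$ on $(v-\eta,v+\eta)$.

**(L)** A function on a compact interval satisfies (L) if its modulus of continuity is $o(|\log\delta|^{-1/2})$ as $\delta\to0$.

Condition (R) covers uniform densities, densities of bounded variation and piecewise Hölder densities. Every Hölder function satisfies (L).

**Theorem 1.** *Let $d=1$. Let $a:\Sigma\to\mathbb R$ be a bounded Borel function, let $\varphi$ satisfy (L) on a compact interval containing $a(\Sigma)$, and put $\gamma=\varphi\circ a$. Assume one of the following:*

*(a) $\mu$ satisfies (R);*

*(b) $\mu$ is arbitrary, and $\gamma$ extends to an absolutely continuous function on $K$ satisfying (L).*

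*Then*
$$Z_\Lambda=|\Lambda|^{-1/2}\Big(\operatorname{Tr}\varphi(a(H)_\Lambda)-|\Lambda|\int\gamma\,dN\Big)$$
*converges in law to a centered Gaussian with variance $\sigma^2(\gamma)=\lim\mathbb E Z_\Lambda^2$. In case (a),*
$$\sigma^2(\gamma)=\sum_{x\in\mathbb Z}\operatorname{Cov}\big(\gamma(H)_{00},\gamma(H)_{xx}\big)\le C\int_\Sigma\gamma(E)^2\,dE ,$$
*and $\sigma^2(\gamma)=0$ if and only if $\gamma$ is Lebesgue-a.e. constant on $\Sigma$.*

For general $d$, call an open set $J\subset\mathbb R$ contained in $K$ *admissible* in either of two cases: $J=\emptyset$ and $\mu$ is arbitrary; or (R) holds and, for some $s\in(0,1)$,
$$\mathbb E|G_\Lambda(x,y;E)|^s\le Ce^{-c|x-y|}\qquad(E\in J,\ \Lambda\subset\mathbb Z^d\text{ finite},\ x,y\in\Lambda).\tag{FM}$$
Under (R), $J=\operatorname{int}K$ is admissible when $d=1$ ([Mi], [HSS, Theorem 4.1]), and in every dimension at large disorder [AM].

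Let $\mathcal F_J$ consist of the Borel functions $f=f_1+f_2$ on $K$ such that $f_1$ is absolutely continuous and $f_2\in L^2$ vanishes off $J$. Let $\|f\|_*$ be the infimum of $\|f_1\|_\infty+\|f_1'\|_1+\|f_2\|_2$ over these decompositions.

**Theorem 2.** *Let $d\ge1$, let $J$ be admissible, and let $f\in\mathcal F_J$.*

*(i) We have*
$$\operatorname{Var}\operatorname{Tr}f(H_\Lambda)\le C|\Lambda|\,\|f\|_*^2,\qquad \Big|\mathbb E\operatorname{Tr}f(H_\Lambda)-|\Lambda|\int f\,dN\Big|\le CM^{d-1}\|f\|_* .$$
*The limit $\sigma^2(f)=\lim|\Lambda|^{-1}\operatorname{Var}\operatorname{Tr}f(H_\Lambda)$ exists, and $|\Lambda|^{-1/2}(\operatorname{Tr}f(H_\Lambda)-\mathbb E\operatorname{Tr}f(H_\Lambda))$ converges in law to $\mathcal N(0,\sigma^2(f))$.*

*(ii) Suppose $S$ is the closure of its interior, which is true under (R). Then $\sigma(f)=0$ if and only if $f$ is a.e. constant on $\Sigma$.*

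*(iii) For arbitrary $\mu$, $\sigma(f)>0$ if $f$ is absolutely continuous on $K$ and is monotone and nonconstant on $\Sigma$.*

The variance in Theorem 1 is this same $\sigma^2$. Thus Theorems 1(b) and 2(iii) contain the convergence and positivity statements of the main theorem of [PS]. Some assumption on $S$ is needed in (ii): if $V_x=\pm1$, then $\operatorname{Tr}H_\Lambda^2$ is deterministic.

**Theorem 3.** *Let $d\ge1$ and let $\mu$ be arbitrary. Suppose $\varphi\in C^1(\mathbb R)$ and $a(E)=\int\hat a(t)e^{itE}dt$ on $K$, with $\int(1+|t|)|\hat a(t)|\,dt<\infty$. Then $\operatorname{Tr}\varphi(a(H)_\Lambda)$, centered at its mean and divided by $|\Lambda|^{1/2}$, converges in law to $\mathcal N(0,\sigma^2(\varphi\circ a))$.*

**Proposition 4 (sharpness).** *Let $d=1$ and assume (R).*

*(i) There are a step function $a$ and a function $\varphi$ with modulus of continuity $O(|\log\delta|^{-1/2})$ such that $\gamma=0$, but $\mathbb P(Z_\Lambda\ge c)\ge\frac12$ for all large $M$.*

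*(ii) There is $f\in\bigcap_{p<2}L^p(K)$ such that $\operatorname{Var}\operatorname{Tr}f(H_\Lambda)=\infty$ for all large $M$.*

The main new estimate is Proposition 6, a covariance bound involving no derivatives of the test functions. The variance criterion rests on a rigidity statement for periodic operators, Lemma 8. We do not extend the almost sure CLT of [PS], and we do not treat discontinuities of $f$ outside the localization region.

## 2. Results used

**(I1)** If $\mu$ has a bounded density and $0<s<1$, then $\mathbb E|G_\Lambda(x,y;E)|^s\le C_s$ for all finite $\Lambda$, all $x,y\in\Lambda$ and all real $E$. It suffices to average over $V_x$ and $V_y$ ([AM]; [HSS, Lemma 4.2 and §5]).

**(I2)** If $d=1$, then almost surely $H$ has simple pure point spectrum, and
$$\mathbb E\sup_t|(e^{-itH})_{xy}|\le Ce^{-c|x-y|}.$$
This is due to [KS] for bounded densities. The bound for general $\mu$ is due to [GZ].

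**(I3)** The convergence in Theorem 2(i) holds for polynomials [GW].

We also use the Efron–Stein inequality, $\operatorname{Var}F\le\frac12\sum_x\mathbb E(F-F^x)^2$, where $F^x$ is obtained by resampling $V_x$. Finally, for Hermitian matrices with spectra in an interval $I$, we use
$$|\operatorname{Tr}f(A)-\operatorname{Tr}f(B)|\le\min\big\{\|f'\|_{L^1(I)}\operatorname{rank}(A-B),\ \|f'\|_{L^\infty(I)}\|A-B\|_1\big\}.\tag{1}$$

## 3. Decorrelation of spectral measures

Throughout this section we assume (R) and (FM).

For finite $\Lambda\ni x$, let $\nu_x^\Lambda$ be the spectral measure of $H_\Lambda$ at $\delta_x$. The Schur complement formula gives
$$G_\Lambda(x,x;E)=\frac1{V_x-w_x^\Lambda(E)},\qquad w_x^\Lambda(E)=E+\sum_{x',x''\sim x}G_{\Lambda\setminus\{x\}}(x',x'';E),$$
where the sum is over neighbors in $\Lambda$.

The function $w=w_x^\Lambda$ does not depend on $V_x$, and has the form $E+\sum_jc_j/(e_j-E)$ with $c_j\ge0$. The atoms of $\nu^\Lambda_x$ are the solutions of $w(E)=V_x$, with masses $1/w'(E)$. These masses sum to one. Changing variables on each branch of $w$ therefore gives Boole's identity and Wegner's bound [W]:
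$$E\mapsto w_x^\Lambda(E)\ \text{ preserves Lebesgue measure},\tag{2}$$
$$\mathbb E\,\nu_x^\Lambda(dE)=n_x^\Lambda(E)\,dE,\qquad n_x^\Lambda(E):=\mathbb E\,\rho(w_x^\Lambda(E))\le\|\rho\|_\infty .\tag{3}$$
In particular, $N$ has a density bounded by $\|\rho\|_\infty$, and
$$\mathbb E\,|f(H_\Lambda)_{xx}|^2\le\|\rho\|_\infty\|f\|_2^2,\tag{4}$$
also with $H$ in place of $H_\Lambda$. For a polynomial $f$ we have $f(H_{\Lambda_M})_{xx}=f(H)_{xx}$ for large $M$. Hence, by (4),
$$f(H_{\Lambda_M})_{xx}\to f(H)_{xx}\quad\text{in }L^2(\mathbb P),\qquad f\in L^2(K).\tag{5}$$

**Lemma 5.** *Let $\Lambda$ be finite and contain $x$ and at least one neighbor of $x$.*

*(a) For $E\in K$, $\ \mathbb E\,h_\eta(w_x^\Lambda(E))\le C\eta^{\kappa/5}$.*

*(b) For $E\in J$, $r\ge1$ and $\Lambda'=\Lambda\cap(x+\Lambda_r)$,*
$$\mathbb E\big|\rho(w_x^\Lambda(E))-\rho(w_x^{\Lambda'}(E))\big|\le Ce^{-cr}.$$
*The same bound holds if the laws of the $V_z$ with $|z-x|>r+1$ are replaced by other absolutely continuous laws.*

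*Proof.* (a) Let $\Gamma$ be the set of neighbors of $x$ in $\Lambda$, and let $\mathbf 1=(1,\dots,1)\in\mathbb R^\Gamma$. By the Schur formula,
$$w:=w_x^\Lambda(E)=E+\langle\mathbf 1,(V_\Gamma+D)^{-1}\mathbf 1\rangle .$$
The symmetric matrix $D$ is independent of $V_\Gamma$. Its entries are bounded terms plus boundedly many Green functions of $\Lambda\setminus(\Gamma\cup\{x\})$. So $\mathbb E\|D\|^{1/2}\le C$ by (I1).

Fix $D$ with $\|D\|\le T$, where $T\ge1$. Along a line $V_\Gamma+\tau\,\mathrm{Id}$, the function $w$ is rational in $\tau$ of degree at most $2d$. Wherever the potential takes values in $S$,
$$|\partial_\tau w|=\|(V_\Gamma+\tau+D)^{-1}\mathbf 1\|^2\ge cT^{-2}.$$
For a Borel set $A$, the set of such $\tau$ with $w\in A$ therefore has measure at most $CT^2|A|$. By Fubini's theorem,
$$\mathbb P(w\in A)\le CT^2|A|+CT^{-1/2}.$$
Optimizing in $T$ gives $\mathbb P(w\in A)\le C|A|^{1/5}$. Consequently
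$$\mathbb E\,h_\eta(w)\le C\int_0^{\|\rho\|_\infty}\big(\|h_\eta\|_1/t\big)^{1/5}dt\le C\eta^{\kappa/5}.$$

(b) By the resolvent identity, $w_x^\Lambda(E)-w_x^{\Lambda'}(E)$ is a sum of $O(r^{d-1})$ products
$$G_{\Lambda'\setminus\{x\}}(x',z;E)\,G_{\Lambda\setminus\{x\}}(z',x'';E),\qquad |z-x|=r,\quad |z'-x|=r+1.$$
Use Cauchy–Schwarz, with (FM) for the first factor and (I1) for the second. This gives $\mathbb E|w_x^\Lambda-w_x^{\Lambda'}|^{s/2}\le Ce^{-cr}$. The quantity to be estimated is therefore at most
$$\mathbb E\,h_\eta(w_x^{\Lambda'}(E))+C\eta^{-s/2}e^{-cr}.$$
Take $\eta=e^{-c'r}$ with $c'$ small and apply (a). Only the laws at sites of $x+\Lambda_{r+1}$ were used. ∎

**Proposition 6.** *Let $\Lambda=\Lambda_M$ or $\Lambda=\mathbb Z^d$, and let $f,g\in L^2$ vanish off $J$. Then*
$$\big|\operatorname{Cov}\big(f(H_\Lambda)_{xx},\,g(H_\Lambda)_{yy}\big)\big|\le Ce^{-c|x-y|}\,\|f\|_2\|g\|_2 .$$

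The proof trades two potential values for two energies. Related changes of variables appear in [KS] and in Klopp's decorrelation estimates [Kl]. We need only a lower bound on the two-point measure. Its marginals are known, so conservation of mass controls the remainder, including the region where the Jacobian degenerates.

*Proof.* By (5) we may take $\Lambda=\Lambda_M$. By (4) we may assume that $r=|x-y|$ is large. The letter $\varepsilon$ denotes bounds of the form $Ce^{-cr}$, uniform in $\Lambda,x,y$ and $E\in J$. Put
$$\Pi=\mathbb E[\nu_x^\Lambda\otimes\nu_y^\Lambda],\qquad \eta=e^{-c'r},$$
where $c'>0$ is small.

The functions
$$\alpha=w_x^{\Lambda\setminus\{y\}},\qquad\beta=w_y^{\Lambda\setminus\{x\}},\qquad\theta(E)=\sum_{x'\sim x,\ y'\sim y}G_{\Lambda\setminus\{x,y\}}(x',y';E)$$
do not depend on $V_x,V_y$. The Schur complement of $H_\Lambda-E$ on $\{x,y\}$ has diagonal entries $V_x-\alpha(E)$ and $V_y-\beta(E)$, and off-diagonal entries $-\theta(E)$. Hence
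$$p_E(v):=w_x^\Lambda(E)\big|_{V_y=v}=\alpha(E)+\frac{\theta(E)^2}{v-\beta(E)},$$
$$q_\lambda(u):=w_y^\Lambda(\lambda)\big|_{V_x=u}=\beta(\lambda)+\frac{\theta(\lambda)^2}{u-\alpha(\lambda)}.$$
Set
$$u_0=\alpha(E),\qquad v_0=q_\lambda(u_0),\qquad k(E,\lambda)=\mathbb E[\rho(u_0)\rho(v_0)].$$
For fixed $E$, each of $\alpha(\lambda)$, $\beta(\lambda)$ and $v_0$, as a function of $\lambda$, preserves Lebesgue measure by (2). In particular,
$$\int k(E,\lambda)\,d\lambda=n_x^{\Lambda\setminus\{y\}}(E).\tag{6}$$

*Step 1: a lower bound for $\Pi$.* Freeze the potential off $\{x,y\}$. Let $\Omega$ be the open set of pairs $(E,\lambda)$, neither of which is an eigenvalue of $H_{\Lambda\setminus\{x,y\}}$, such that
$$|\theta(E)|<\eta^4,\quad|\theta(\lambda)|<\eta^{-1},\quad|u_0-\alpha(\lambda)|>2\eta,\quad|v_0-\beta(E)|>2\eta .\tag{7}$$
For $(E,\lambda)\in\Omega$, $|u-u_0|\le\eta$ and $|v-v_0|\le\eta$, we have
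$$|p_E(v)-u_0|\le\eta^7,\qquad-\eta^6\le p_E'(v)\le0,\qquad-\eta^{-4}\le q_\lambda'(u)\le0 .$$
So $q_\lambda\circ p_E$ maps $[v_0-\eta,v_0+\eta]$ into $[v_0-\eta^3,v_0+\eta^3]$, with derivative in $[0,\eta^2]$. Let $v$ be its unique fixed point there, and let $u=p_E(v)$.

The map $\Psi(E,\lambda)=(u,v)$ is smooth on $\Omega$ by the implicit function theorem. Differentiating $u=p_E(v)$ and $v=q_\lambda(u)$ gives
$$\det D\Psi=\frac{\partial_Ep_E(v)\;\partial_\lambda q_\lambda(u)}{1-p_E'(v)q_\lambda'(u)}\ \ge\ \partial_Ep_E(v)\,\partial_\lambda q_\lambda(u)>0 .$$
When $(V_x,V_y)=\Psi(E,\lambda)$, the measure $\nu_x^\Lambda\otimes\nu_y^\Lambda$ has an atom at $(E,\lambda)$ of mass $(\partial_Ep_E\,\partial_\lambda q_\lambda)^{-1}$. For Borel $F\ge0$, the area formula therefore gives
$$\begin{aligned}\mathbb E_{V_x,V_y}\int F\,d(\nu_x^\Lambda\otimes\nu_y^\Lambda)&\ge\iint\rho(u)\rho(v)\sum_{(E,\lambda)\in\Psi^{-1}(u,v)}\frac{F(E,\lambda)}{\partial_Ep_E\,\partial_\lambda q_\lambda}\,du\,dv\\&\ge\iint_\Omega F(E,\lambda)\,\rho_\eta^-(u_0)\rho_\eta^-(v_0)\,dE\,d\lambda .\end{aligned}$$
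Averaging over the remaining variables, we obtain
$$\Pi\ge k_-\,dE\,d\lambda,\qquad k_-:=\mathbb E\big[1_\Omega\,\rho_\eta^-(u_0)\rho_\eta^-(v_0)\big]\le k .$$

*Step 2: the lower bound captures almost all the mass.* Fix $E\in J$. We have
$$\rho(u_0)\rho(v_0)-\rho_\eta^-(u_0)\rho_\eta^-(v_0)\le h_\eta(u_0)\rho(v_0)+\|\rho\|_\infty h_\eta(v_0).$$
If $\rho(u_0)\rho(v_0)\ne0$, then $\lambda$ is an eigenvalue of $H_\Lambda$ for an $S$-valued potential, so $\lambda\in K$. By (2), each of the last two conditions in (7) fails on a set of $\lambda$ of measure $4\eta$. Thus
$$\begin{aligned}\int(k-k_-)\,d\lambda\le{}&\mathbb E\,h_\eta(u_0)+C\|h_\eta\|_1+C\eta\\&+C\,\mathbb P(|\theta(E)|\ge\eta^4)+C\int_K\mathbb P(|\theta(\lambda)|\ge\eta^{-1})\,d\lambda .\end{aligned}$$
The first probability is at most $C\eta^{-4s}e^{-cr}$ by (FM), and the second is at most $C\eta^s$ by (I1). Together with Lemma 5(a) and (R), this gives $\int(k-k_-)\,d\lambda\le\varepsilon$, provided $c'$ is small enough.

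By (3) and (6), the first marginal of the positive measure $\Pi-k_-\,dE\,d\lambda$ has density
$$n_x^\Lambda(E)-n_x^{\Lambda\setminus\{y\}}(E)+\int(k-k_-)\,d\lambda .$$
On $J$ this is at most $\varepsilon$, by Lemma 5(b) applied to both $\Lambda$ and $\Lambda\setminus\{y\}$. Hence the first marginal of the total variation measure $|\Pi-k\,dE\,d\lambda|$ has density at most $\varepsilon$ on $J$.

*Step 3: factorization of $k$.* If $|\theta(\lambda)|<\eta$ and $|u_0-\alpha(\lambda)|>2\eta$, then $|v_0-\beta(\lambda)|<\eta$. So, by (2) and (FM),
$$\mathbb E\int_J|\rho(v_0)-\rho(\beta(\lambda))|\,d\lambda\le\|h_\eta\|_1+C\eta+C\eta^{-s}e^{-cr}\le\varepsilon .$$
Now let $E,\lambda\in J$, and apply Lemma 5(b) to the disjoint cubes of radius $\lfloor r/3\rfloor$ around $x$ and $y$. It shows that $\rho(\alpha(E))$ and $\rho(\beta(\lambda))$ are within $\varepsilon$, in $L^1(\mathbb P)$, of two independent bounded variables. The means of these variables are within $\varepsilon$ of $n_x^\Lambda(E)$ and $n_y^\Lambda(\lambda)$. Therefore
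$$\int_J|k(E,\lambda)-n_x^\Lambda(E)n_y^\Lambda(\lambda)|\,d\lambda\le\varepsilon .$$

*Step 4: conclusion.* Let $\Delta$ be the restriction to $J\times J$ of $|\Pi-n_x^\Lambda(E)n_y^\Lambda(\lambda)\,dE\,d\lambda|$. Its first marginal is at most $\varepsilon\,dE$ by Steps 2 and 3. Its second marginal is at most $2\|\rho\|_\infty d\lambda$ by (3). By Cauchy–Schwarz, the covariance is bounded in absolute value by
$$\int|f(E)g(\lambda)|\,d\Delta\le(2\|\rho\|_\infty\varepsilon)^{1/2}\|f\|_2\|g\|_2 .\qquad∎$$

## 4. Proof of Theorem 2(i)

As in [D], we combine a variance bound with polynomial approximation. Write $f=f_1+f_2$. If $J=\emptyset$, then $f_2=0$ and Section 3 is not needed.

*Variance.* Resampling one $V_x$ is a rank-one perturbation. By (1) and Efron–Stein, $\operatorname{Var}\operatorname{Tr}f_1(H_\Lambda)\le|\Lambda|\|f_1'\|_1^2$. Summing Proposition 6 over $x,y$ gives $\operatorname{Var}\operatorname{Tr}f_2(H_\Lambda)\le C|\Lambda|\|f_2\|_2^2$.

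*Mean.* Cut a large cube into $m^d$ translates of $\Lambda$. This is a perturbation of rank at most $Cm^dM^{d-1}$. Apply (1), take expectations, divide by $m^d$ and let $m\to\infty$. This proves the bound for $f_1$. For $f_2$, (3), (5) and Lemma 5(b) give
$$\Big|\mathbb Ef_2(H_\Lambda)_{xx}-\int f_2\,dN\Big|\le Ce^{-c\operatorname{dist}(x,\Lambda^c)}\|f_2\|_2 ,$$
and we sum over $x\in\Lambda$.

*Convergence.* Polynomials are dense in $\mathcal F_J$. Indeed, approximate $f_2$ in $L^2$ by some $g\in C_c^\infty(J)$, and then approximate $f_1+g$ in $W^{1,1}(K)$ by a polynomial.

By the variance bound, the centered and normalized traces of $f$ and of a polynomial $p$ differ by at most $C\|f-p\|_*$ in $L^2(\mathbb P)$, uniformly in $\Lambda$. So the convergence of variances and the CLT pass from polynomials, where (I3) applies, to $f$. ∎

We record two facts for later use. First, $\sigma$ is a seminorm with $\sigma(f)\le C\|f\|_*$. Second, put $Y_\Lambda(f)=\sum_{x\in\Lambda}f(H)_{xx}$. Then for a polynomial $p$,
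$$\operatorname{Var}\big(\operatorname{Tr}p(H_\Lambda)-Y_\Lambda(p)\big)=O(M^{d-1}).\tag{8}$$
Indeed, the difference is a sum over $O(M^{d-1})$ sites of bounded terms, each depending only on the potential within a fixed distance of its site.

## 5. When the variance vanishes

The first lemma says that zero variance makes $\int f\,dN$ insensitive to the law of the potential. Bounding a variance from below by the response to a local change of disorder is an idea of Wehr and Aizenman [WA].

**Lemma 7.** *Let $\mathbb P'$ be a periodic product law whose one-site laws have bounded densities with respect to $\mu$. Let $N'$ be its density of states, averaged over a period cell. If $f\in\mathcal F_J$ and $\sigma(f)=0$, then $\int f\,dN'=\int f\,dN$.*

*Proof.* For a cube $B$, let $\mathbb P_B$ be the product law that agrees with $\mathbb P'$ on $B$ and with $\mathbb P$ elsewhere. Its density $\Phi_B=d\mathbb P_B/d\mathbb P$ is bounded and depends only on $V_B$. For a polynomial $p$ and all sufficiently large $\Lambda$,
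$$\ell_B(p):=\sum_{x\in\mathbb Z^d}\operatorname{Cov}(p(H)_{xx},\Phi_B)=(\mathbb E_B-\mathbb E)\operatorname{Tr}p(H_\Lambda).$$
We claim that
$$|\ell_B(p)|\le C_B\,\sigma(p),\qquad|\ell_B(p)|\le C|B|\,\|p\|_*,\qquad\lim_{B\uparrow\mathbb Z^d}\frac{\ell_B(p)}{|B|}=\int p\,d(N'-N),\tag{9}$$
where $C$ does not depend on $B$.

For the first claim, let $X_\Lambda$ be the sum of the translates of $\Phi_B$ by all $z\in\Lambda$. Then $\ell_B(p)=\lim|\Lambda|^{-1}\operatorname{Cov}(Y_\Lambda(p),X_\Lambda)$ and $\operatorname{Var}X_\Lambda\le C_B^2|\Lambda|$. Apply Cauchy–Schwarz and (8).

For the second, take any decomposition $p=f_1+f_2$. Couple the two laws so that the potentials agree off $B$. By (1), the contribution of $f_1$ is at most $|B|\|f_1'\|_1$. Moreover,
$$|(\mathbb E_B-\mathbb E)f_2(H_\Lambda)_{xx}|\le Ce^{-c\operatorname{dist}(x,B)}\|f_2\|_2 .$$
When $\operatorname{dist}(x,B)\le2$, this follows from (3), which holds under $\mathbb P_B$ with $\rho$ replaced by the density of $V_x$. Otherwise it follows from (3) and Lemma 5(b) with $r=\operatorname{dist}(x,B)-2$. Summing over $x$ proves the second claim.

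The third claim holds because $p(H)_{xx}$ depends only on the potential near $x$.

Now choose polynomials with $\|p_j-f\|_*\to0$. Then $\sigma(p_m)\to0$, and (9) gives
$$|\ell_B(p_j)|\le C_B\sigma(p_m)+C|B|\,\|p_j-p_m\|_* .$$
Let $m\to\infty$, divide by $|B|$, and let $B\uparrow\mathbb Z^d$. We obtain $|\int p_j\,d(N'-N)|\le C\|p_j-f\|_*$. Integration against $N$ and $N'$ is continuous for $\|\cdot\|_*$, since both have bounded densities when $J\neq\emptyset$. Let $j\to\infty$. ∎

For a periodic potential $W$, let $N_W$ be the density of states of $H_0+W$.

**Lemma 8.** *Let $I$ be an open interval and $f\in C^\infty(\mathbb R)$. If $\int f\,dN_W=c_0$ for every periodic $W:\mathbb Z^d\to I$, then $f=c_0$ on $I+[-2d,2d]$.*

*Proof.* First let $d=1$. Fix $v\in I$ and $q\in2\pi\mathbb Q\cap(0,\pi)$, and take $W_x=v+\tau\cos(qx)$ with $\tau$ small.

For Hermitian matrices $A,U$, in an eigenbasis of $A$ with eigenvalues $\lambda_j$,
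$$\frac{d^2}{d\tau^2}\operatorname{Tr}f(A+\tau U)\Big|_{\tau=0}=\sum_{j,l}|U_{jl}|^2\,\frac{f'(\lambda_j)-f'(\lambda_l)}{\lambda_j-\lambda_l}.$$
The quotient means $f''(\lambda_j)$ when $\lambda_j=\lambda_l$.

Apply this in each Floquet fiber. The plane wave of momentum $k$ has energy $v-2\cos k$, and multiplication by $\cos(qx)$ shifts momentum by $\pm q$ with amplitude $\frac12$. Integrating over the fibers gives
$$\int_0^{2\pi}\frac{g(k+q/2)-g(k-q/2)}{\cos(k+q/2)-\cos(k-q/2)}\,dk=0,\qquad g(k):=f'(v-2\cos k).$$
Write $g(k)=\sum_{m\ge0}g_m\cos mk$, with rapidly decreasing $g_m$. The $m$-th term contributes
$$g_m\,\frac{\sin mk}{\sin k}\cdot\frac{\sin(mq/2)}{\sin(q/2)}$$
to the integrand. The mean of $\sin mk/\sin k$ is $1$ for odd $m$ and $0$ for even $m$. Thus
$$\sum_{m\text{ odd}}g_m\sin(mq/2)=0$$
for a dense set of $q\in(0,\pi)$, and hence for all of them. These sines are orthogonal on $(0,\pi)$, so $g_m=0$ for odd $m$. Equivalently,
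$$f'(v+e)=f'(v-e)\qquad(v\in I,\ |e|\le2).$$
Differentiating in $v$ gives $f''(v+e)=f''(v-e)$, while differentiating in $e$ gives $f''(v+e)=-f''(v-e)$. So $f$ is affine on $I+[-2,2]$. The constant potential $v$ has a density of states symmetric about $v$, so $f(v)=c_0$ for all $v\in I$. This proves the case $d=1$.

For $d>1$ we use induction. Fix $v\in I$ and a small $\delta>0$. Take
$$W(x)=W_1(x_1)+W'(x_2,\dots,x_d),$$
with $W_1,W'$ periodic, $|W_1|<\delta$ and $|W'-v|<\delta$. Then $N_W=N_{W_1}*N_{W'}$.

By the case $d=1$, the smooth function $\lambda\mapsto\int f(\lambda+\lambda')N_{W'}(d\lambda')$ equals $c_0$ on $[-2,2]$, for every such $W'$. For each $\lambda\in[-2,2]$, the induction hypothesis applied to $f(\lambda+\cdot)$ gives $f(\lambda+v+e)=c_0$ for $|e|\le2(d-1)$. ∎

**Proof of Theorem 2(ii) and (iii).** Suppose $\sigma(f)=0$, and put $c_0=\int f\,dN$.

First let $f$ be absolutely continuous, and let $W$ be periodic with values in $S$. Apply Lemma 7 with the law of $V_x$ equal to $\mu$ conditioned on $(W_x-\delta,W_x+\delta)$. As $\delta\to0$, $N'$ converges weakly to $N_W$. Hence
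$$\int f\,dN_W=c_0\qquad\text{for all periodic }W:\mathbb Z^d\to S.\tag{10}$$

For (iii), apply (10) to the constant potentials $v_-=\min S$ and $v_+=\max S$. Monotonicity and continuity force $f(v_-+e)=f(v_++e)$ for all $|e|\le2d$. So $f$ is constant on each set $\Sigma\cap[v_-+e,v_++e]$. Since $v_-<v_+$, the constant $f(v_-+e)$ is locally independent of $e$. These sets cover $\Sigma$, so $f$ is constant on $\Sigma$. This proves (iii).

For (ii), call an open interval $I$ *good* if a neighborhood of $\bar I$ lies in $S$ and, in the case $J\ne\emptyset$, $\rho$ is bounded away from zero on that neighborhood. The union of the good intervals is dense in $S$. For $J=\emptyset$ this is the hypothesis. Under (R) it holds because $\int h_\eta\to0$ forces $\rho$ to be continuous almost everywhere. This also shows that (R) implies the hypothesis of (ii).

Fix a good $I$ and a periodic $W:\mathbb Z^d\to I$. Extend $f$ by zero off $K$. Put $\tilde f=\int f(\cdot+\tau)\zeta(\tau)\,d\tau$, where $\zeta$ is a smooth probability density supported sufficiently near $0$. We claim that $\int\tilde f\,dN_W=c_0$.

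If $J=\emptyset$, apply (10) to $W+\tau$ and integrate against $\zeta$. If $J\ne\emptyset$, let $N_{W,\delta}$ be the density of states when the $V_x$ are independent and uniform on $(W_x-\delta,W_x+\delta)$. Lemma 7, applied to these laws shifted by $\tau$, gives
$$\int f(E+\tau)\,N_{W,\delta}(dE)=c_0$$
for small $\tau$ and $\delta$. Integrate against $\zeta$, and then let $\delta\to0$. This proves the claim.

Lemma 8 now gives $\tilde f=c_0$ on $I+[-2d,2d]$. Shrinking the support of $\zeta$, we get $f=c_0$ a.e. on that set. Hence $f=c_0$ a.e. on $S+(-2d,2d)$, which differs from $\Sigma$ by finitely many points.

Conversely, suppose $f=c_0$ a.e. on $\Sigma$. Then $\operatorname{Tr}f(H_\Lambda)=c_0|\Lambda|$ almost surely, by continuity of $f$ if $J=\emptyset$ and by (3) otherwise. ∎

## 6. Szegő traces

**Lemma 9.** *Let $d=1$ and let $\mu$ be arbitrary. If $a$ is bounded and Borel, and $\varphi$ satisfies (L) on a compact interval containing $a(\Sigma)$, then*
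$$\big\|\operatorname{Tr}\varphi(a(H)_\Lambda)-Y_\Lambda(\varphi\circ a)\big\|_{L^2(\mathbb P)}=o(|\Lambda|^{1/2}).$$

*Proof.* Let $\psi_i$ be a real orthonormal eigenbasis of $H$, with simple eigenvalues $E_i$. Put
$$Q(x,y)=\sum_i|\psi_i(x)\psi_i(y)|,\qquad U(x,y)=\sup_t|(e^{-itH})_{xy}|\le1 .$$
Averaging $|(e^{-itH})_{xz}|^2$ over $t$ gives $\sum_i\psi_i(x)^2\psi_i(z)^2\le U(x,z)^2$. Insert $1=\sum_z\psi_i(z)^2$ into $Q$ and use Cauchy–Schwarz. This gives $Q(x,y)\le\sum_zU(x,z)U(z,y)$. By Cauchy–Schwarz again and (I2),
$$\mathbb E\,Q(x,y)\le Ce^{-c|x-y|}.\tag{11}$$

Let $\omega$ be the least concave majorant of the modulus of continuity of $\varphi$. It is bounded, nondecreasing and at most twice that modulus.

Put $A=a(H)$, $\chi=\chi_\Lambda$ and $\xi_i=\chi\psi_i$. The difference to be estimated is
$$D_\Lambda=\sum_i\big\langle\xi_i,\big(\varphi(A_\Lambda)-\varphi(a(E_i))\big)\xi_i\big\rangle ,$$
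and we have $(A_\Lambda-a(E_i))\xi_i=-\chi A(1-\chi)\psi_i$. Jensen's inequality for the spectral measure of $A_\Lambda$ at $\xi_i/\|\xi_i\|$ gives
$$|D_\Lambda|\le\sum_{i:\,\xi_i\neq0}\|\xi_i\|^2\;\omega\Big(\|A\|\frac{\|(1-\chi)\psi_i\|}{\|\xi_i\|}\Big).$$
Write $\|\xi_i\|^2=\sum_{x\in\Lambda}\psi_i(x)^2$. For each $x$, apply Jensen's inequality with the weights $\psi_i(x)^2$, and use $|\psi_i(x)|\le\|\xi_i\|$. We obtain
$$|D_\Lambda|\le\sum_{x\in\Lambda}\omega\Big(\|A\|\sum_{y\notin\Lambda}Q(x,y)\Big).$$
Let $r=\operatorname{dist}(x,\Lambda^c)$. By (11) and Markov's inequality, for a suitable $c>0$ the argument of $\omega$ exceeds $e^{-cr}$ with probability at most $Ce^{-cr}$. By (L), $\omega(e^{-cr})=o(r^{-1/2})$. Therefore
$$\|D_\Lambda\|_{L^2(\mathbb P)}\le2\sum_{r=1}^{M+1}\big(\omega(e^{-cr})+Ce^{-cr/2}\big)=o(M^{1/2}).\qquad∎$$

**Proof of Theorem 1.** By Lemma 9 we may replace the Szegő trace by $Y_\Lambda(\gamma)$, whose mean is exactly $|\Lambda|\int\gamma\,dN$. By Theorem 2, the convergence statements and the variance criterion then follow from
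$$\operatorname{Var}\big(Y_\Lambda(\gamma)-\operatorname{Tr}\gamma(H_\Lambda)\big)=o(|\Lambda|).\tag{12}$$

In case (b), (12) follows from Lemma 9 with symbol $E\mapsto E$ and test function $\gamma$.

In case (a), extend $\gamma$ by zero and take $J=\operatorname{int}K$. By Proposition 6, both $Y_\Lambda(f)$ and $\operatorname{Tr}f(H_\Lambda)$ have variance at most $C|\Lambda|\|f\|_2^2$ for $f\in L^2(K)$. So (12) follows from (8) by polynomial approximation in $L^2(K)$. The series for $\sigma^2(\gamma)$ and its bound follow from stationarity and Proposition 6. ∎

**Proof of Theorem 3.** Let $\|a\|_{\mathcal A}$ be the infimum of $\int(1+|t|)|\hat a(t)|\,dt$ over all representations of $a$ on $K$. Up to constants, this norm dominates the $C^1(K)$ norm and is dominated by the $C^3$ norm on a neighborhood of $K$. Polynomials are dense for it: truncate $\hat a$, and take Taylor polynomials of the resulting entire function.

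Let $H^x$ be $H$ with $V_x$ resampled. Duhamel's formula gives
$$\|a(H^x)_\Lambda-a(H)_\Lambda\|_1\le C\int|\hat a(t)|\,\Big|\int_0^t\|\chi_\Lambda e^{i\tau H}\delta_x\|\,d\tau\Big|\,dt .$$
Since $\sum_{x\in\mathbb Z^d}\|\chi_\Lambda e^{i\tau H}\delta_x\|^2=|\Lambda|$, Minkowski's inequality gives
$$\sum_{x\in\mathbb Z^d}\|a(H^x)_\Lambda-a(H)_\Lambda\|_1^2\le C|\Lambda|\,\|a\|_{\mathcal A}^2 .$$
By Efron–Stein and (1), it follows that
$$\operatorname{Var}\operatorname{Tr}\varphi(a(H)_\Lambda)\le C|\Lambda|\,\|a\|_{\mathcal A}^2\sup_{a(K)}|\varphi'|^2 .$$
In the same way, by telescoping a product,
$$\operatorname{Var}\operatorname{Tr}\big[a_1(H)_\Lambda\cdots a_m(H)_\Lambda\big]\le Cm^2|\Lambda|\prod_j\|a_j\|_{\mathcal A}^2 .$$

Now consider
$$D_\Lambda(\varphi,a)=\operatorname{Tr}\varphi(a(H)_\Lambda)-\operatorname{Tr}(\varphi\circ a)(H_\Lambda).$$
First approximate $\varphi$ in $C^1(a(K))$ by a polynomial $\varphi_1$. Then approximate $a$ in $\|\cdot\|_{\mathcal A}$ by a polynomial $p$, and telescope each difference $(a(H)_\Lambda)^m-(p(H)_\Lambda)^m$. Note that $\varphi_1\circ p$ is then close to $\varphi\circ a$ in $C^1(K)$. The two variance bounds above and Theorem 2(i) show that
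$$|\Lambda|^{-1}\operatorname{Var}\big(D_\Lambda(\varphi,a)-D_\Lambda(\varphi_1,p)\big)$$
can be made arbitrarily small, uniformly in $\Lambda$.

As in (8), $\operatorname{Var}D_\Lambda(\varphi_1,p)=O(M^{d-1})$. Hence $\operatorname{Var}D_\Lambda(\varphi,a)=o(|\Lambda|)$. Theorem 2(i) with $J=\emptyset$ completes the proof. ∎

## 7. Proof of Proposition 4

**(i)** Choose $E_F$ with $N((-\infty,E_F])=\frac1{16}$. Put $a=1_{(-\infty,E_F]}$ and $P=a(H)$. Let $\varphi(t)=|\log t|^{-1/2}$ on $(0,\frac12]$, let $\varphi(0)=\varphi(1)=0$, and let $\varphi$ be linear on $[\frac12,1]$. Then $\varphi\ge0$ and $\gamma=0$. Since $\varphi$ is concave near $0$ and Lipschitz away from $0$, its modulus of continuity is $O(|\log\delta|^{-1/2})$.

We show that, with probability at least $\frac12$, $P_\Lambda$ has at least $M/2$ eigenvalues in $[e^{-CM},\frac12]$. This gives $\operatorname{Tr}\varphi(P_\Lambda)\ge cM^{1/2}$, as required.

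*Choice of intervals.* Divide $K\cap(-\infty,E_F]$ into $mM$ equal intervals. Since $N$ has bounded density, at least $cmM$ of them satisfy $N(I)\ge1/(32mM)$, with $c$ independent of $m$. Fix $m$ large, discard the last of these intervals, and keep every fourth of the rest. This leaves $4M$ intervals $I$, of length comparable to $1/M$, with $N(I)\ge c/M$. Their closed concentric triples $3I$ lie in $(-\infty,E_F]$ and are at mutual distance at least $c/M$.

*Many of them carry spectral weight.* Let $B=\Lambda_{bM}$, with $b$ a large integer. By Theorem 2(i), $\operatorname{Tr}1_I(H_B)$ has mean at least $cb$ and variance at most $Cb$. Fix $b$ so large that Chebyshev's inequality gives $\mathbb P(\operatorname{Tr}1_I(H_B)<3)\le\frac18$. By Markov's inequality, with probability at least $\frac34$, at least $2M$ of the intervals contain three eigenvalues of $H_B$. We work on this event.

For such an $I$, the span of three corresponding eigenvectors contains a unit vector $u$ vanishing at both endpoints of $B$. Then $Hu=H_Bu$, so $\|(H-e)u\|\le|I|/2$, where $e$ is the center of $I$. Hence $\|1_{3I}(H)u\|^2\ge\frac89$. Writing $\nu_x$ for the spectral measure of $H$ at $\delta_x$, we get $\sum_{x\in B}\nu_x(3I)\ge\frac89$.

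The eigenvalue equation gives $\nu_x\le e^{C|x|}(\nu_0+\nu_1)$. Thus for some $j\in\{0,1\}$ there are $M$ triples with $\nu_j(3I)\ge e^{-CM}$.

*Interpolation.* For a polynomial $p$ of degree less than $M$, put $u=p(H)\delta_j$. These vectors form an $M$-dimensional subspace of $\ell^2(\Lambda_M)$. Since $\|Pu\|^2\ge\int_{3I}|p|^2d\nu_j$, the $M$ triples contain points $e_1<\dots<e_M$, one each, with $|p(e_l)|\le e^{CM}\|Pu\|$. By their separation,
$$\prod_{l'\ne l}|e_l-e_{l'}|\ge(c/M)^{M-1}(l-1)!\,(M-l)!\ge e^{-CM}.$$
Lagrange interpolation now gives $\|u\|\le\sup_K|p|\le e^{CM}\|Pu\|$. By the min–max principle, $P_\Lambda$ has at least $M$ eigenvalues that are at least $e^{-CM}$.

Finally, the ergodic theorem gives $\operatorname{Tr}P_\Lambda\le M/4$ with probability tending to one. On that event at most $M/2$ eigenvalues exceed $\frac12$. This proves (i).

**(ii)** By Lemma 5(b), $n_0^{\Lambda}$ converges uniformly on $\operatorname{int}K$ to a density of $N$. So there is a set of positive measure on which $n_0^\Lambda\ge c$ for all large $M$. Choose $f\ge0$ vanishing off this set, lying in every $L^p$ with $p<2$ but not in $L^2$. By (3), $\operatorname{Tr}f(H_\Lambda)$ has finite mean, while
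$$\mathbb E\big(\operatorname{Tr}f(H_\Lambda)\big)^2\ge\mathbb E\operatorname{Tr}f^2(H_\Lambda)\ge\int f^2n_0^\Lambda\,dE=\infty .\qquad∎$$
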